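\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\test}{\varphi}
\newcommand{\Dlp}{\Delta_+}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Non-local Follow-the-Leader: an exact entropy inequality]{An exact entropy inequality and the continuum limit of non-local Follow-the-Leader models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holden and Risebro proved that a Follow-the-Leader model in which every driver reacts to finitely many gaps ahead, and to one gap behind, has the Lighthill--Whitham--Richards equation as its continuum limit. We give a short proof of their theorem under the same hypotheses. The point is that the discrete density satisfies the entropy inequalities with no remainder, once the flux is interpolated by the rule that the drivers use to choose their speed.
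\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We consider vehicles of length $\ell$ on a ring road, whose positions $x_i(t)$ obey the non-local Follow-the-Leader (FtL) model
\begin{equation}\label{eq:MAIN}
\dot x_i=\sum_{j=0}^N c_j\,v(\rho_{i+j})+\kappa\big(v(\rho_i)-v(\rho_{i-1})\big),
\qquad \rho_i=\frac{\ell}{x_{i+1}-x_i}.
\end{equation}
The non-increasing function $v$ gives the preferred speed at each density. A driver averages it over the gaps ahead, with weights $c_j$ that fall off with distance. The term with $\kappa$ describes the pressure from a close follower.

Holden and Risebro \cite[Thm.~4.1]{HR24} proved that, as $\ell\to0$, the step function $\rho_\ell$ with values $\rho_i$ tends to the entropy solution of the Lighthill--Whitham--Richards (LWR) equation \cite{LW,Richards}
\begin{equation}\label{eq:LWR}
\rho_t+(\rho v(\rho))_x=0.
\end{equation}
Theirs is the only proof of this theorem that we know of. Its longest part is the identification of the limit. There the moving cells are mollified, some half a dozen error terms are estimated one by one, and the signs of the look-ahead and look-behind terms are found by separate computations. We replace this part by one exact inequality and one interpolation estimate.

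For the classical FtL model ($N=1$, $\kappa=0$) the limit was established by Di~Francesco and Rosini \cite{DR}. Shorter proofs are in \cite{DFR,HR18b}, and \cite{HR18a} deduces the result from the theory of monotone schemes and Wagner's equivalence theorem \cite{Wagner}. See \cite{D26,DFIR} for recent extensions, and \cite{CKR} for a related non-local Lagrangian model.

We borrow three ideas. The first is to bound the variation by $L^1$ contraction in the variable $y=1/\rho$, as in \cite{HR24}. The second is the correspondence between an Eulerian entropy $\eta(\rho)$ and the Lagrangian entropy $y\eta(1/y)$, which goes back to \cite{Wagner} and was applied to the classical FtL model in \cite{HR18b}. It leads to \eqref{eq:cell} below, a variant of a Lagrangian inequality that serves in \cite{HR24} only for pointwise bounds. The third is to interpolate the vehicle speeds so that $\rho_\ell$ solves a continuity equation exactly; see Fagioli and Tse \cite{FT} and {\O}rke \cite{Orke}. {\O}rke also obtains a remainder-free inequality of Kru\v{z}kov type for a nearest-neighbor scheme. That inequality requires $\dot x_i\le v(\rho_i)$ whenever $\rho_{i-1}<\rho_i$, which can fail for \eqref{eq:MAIN}, since the driver may see open road further on. What we add is to interpolate the Lagrangian entropy flux as well, by the same non-local rule as the speed.

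\medskip
The argument runs as follows. Write \eqref{eq:MAIN} as $\dot x_i=Av_i$, where $v_i=v(\rho_i)$ and $A$ is a linear operator on sequences. For a function $g$ of the density, put $g_i=g(\rho_i)$ and let $\ip{g}$ be the piecewise linear function with the value $Ag_i$ at $x_i$. We show in Lemma~\ref{lem:entropy} that, for a convex entropy $\eta$ of \eqref{eq:LWR} with flux $q$, and for every $\ell$,
\begin{equation}\label{eq:key}
\eta(\rho_\ell)_t+\big(\eta(\rho_\ell)\ip{v}-\ip{\eta v-q}\big)_x\le0.
\end{equation}
With the brackets erased, this is the entropy condition for \eqref{eq:LWR}. By Lemma~\ref{lem:interp}, the cost of erasing a bracket is
\begin{equation*}
\norm{\ip{g}-g(\rho_\ell)}_{L^1}\le C\ell.
\end{equation*}
The case $\eta(\rho)=\rho$ of \eqref{eq:key} also supplies the continuity in time needed for compactness, and the convergence result, Theorem~\ref{thm:main}, follows. We quote only the compactness theorems of Helly and Arzel\`a--Ascoli and the uniqueness theorem of Kru\v{z}kov.

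\section{The model}\label{sec:model}

Let $v\colon[0,1]\to[0,1]$ be Lipschitz continuous and non-increasing, with $v(0)=1$ and $v(1)=0$, and let
\begin{equation}\label{eq:weights}
c_0\ge c_1\ge\dots\ge c_N=0,\qquad \sum_{j=0}^Nc_j=1,\qquad\kappa\ge0.
\end{equation}
The initial density $\rho_0$ is $P$-periodic, has bounded variation over a period, and satisfies $0<\nu\le\rho_0\le1$. Given the number $M\in\N$ of vehicles, we define $\ell$ and the initial positions by
\begin{equation}\label{eq:init}
\ell=\frac1M\int_0^P\rho_0\,dx,\qquad \int_0^{x_i(0)}\rho_0\,dx=i\ell,\quad i\in\Z,
\end{equation}
and we impose $x_{i+M}(t)=x_i(t)+P$. Sums over $i$, integrals over $x$, and $\norm{\,\cdot\,}_{L^1}$ and $\abs{\,\cdot\,}_{BV}$ refer to one period unless otherwise indicated.

For a sequence $a$ we write
\begin{equation*}
\Dlp a_i=a_{i+1}-a_i,\qquad Aa_i=\sum_{j=0}^Nc_ja_{i+j}+\kappa(a_i-a_{i-1}).
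\end{equation*}
Since $c_N=0$, collecting terms gives
\begin{equation*}
\Dlp Aa_i=\sum_{j=1}^N(c_{j-1}-c_j)(a_{i+j}-a_i)+\kappa(a_{i+1}-a_i)+\kappa(a_{i-1}-a_i).
\end{equation*}
All the coefficients are non-negative, so we have the minimum principle
\begin{equation}\label{eq:min}
a_m\ge a_i\ \text{ for all $m$}\quad\Longrightarrow\quad\Dlp Aa_i\ge0.
\end{equation}

Set $V(y)=v(1/y)$ for $y\ge1$ and $V(y)=0$ for $y<1$. Then $V$ is non-decreasing and Lipschitz continuous on $\R$. With $y_i=\Dlp x_i/\ell$ and $v_i=V(y_i)$, the model is
\begin{equation}\label{eq:x}
\dot x_i=Av_i.
\end{equation}
This system has a unique global $C^1$ solution, and taking differences gives
\begin{equation}\label{eq:y}
\ell\dot y_i=\Dlp Av_i,\qquad v_i=V(y_i).
\end{equation}
Lemma~\ref{lem:bounds} will show that $y_i\ge1$. Thus \eqref{eq:x} coincides with \eqref{eq:MAIN}, and we may define
\begin{equation}\label{eq:rho}
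\rho_\ell(t,x)=\rho_i(t)=\frac1{y_i(t)}\quad\text{for $x\in I_i(t)=[x_i(t),x_{i+1}(t))$}.
\end{equation}
By \eqref{eq:init}, $\rho_i(0)$ is the mean of $\rho_0$ over $I_i(0)$, an interval of length at most $\ell/\nu$. Therefore
\begin{equation}\label{eq:data}
\nu\le\rho_i(0)\le1,\quad
\sum_i\abs{\Dlp\rho_i(0)}\le\abs{\rho_0}_{BV},\quad
\norm{\rho_\ell(0)-\rho_0}_{L^1}\le\frac\ell\nu\abs{\rho_0}_{BV}.
\end{equation}

\section{The continuum limit}\label{sec:cont}

\subsection{Bounds on the density}
We begin by reproving two bounds from \cite{HR24}.

\begin{lemma}\label{lem:bounds}
For all $t\ge0$ we have $1\le y_i(t)\le1/\nu$ and
$\abs{\rho_\ell(t)}_{BV}\le\nu^{-2}\abs{\rho_0}_{BV}$.
\end{lemma}

\begin{proof}
Let $z$ be any $M$-periodic solution of \eqref{eq:y}, and put $W_m=V(y_m)-V(z_m)$. Let $s_i=1$ if $y_i>z_i$ and $s_i=0$ otherwise, and write $a^+=\max(a,0)$. The sequence $m\mapsto W_m^+-s_iW_m$ is non-negative, and it vanishes at $m=i$ because $V$ is non-decreasing. By \eqref{eq:min}, for almost every $t$,
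\begin{equation*}
\ell\frac{d}{dt}(y_i-z_i)^+=s_i\,\Dlp AW_i\le\Dlp A(W^+)_i.
\end{equation*}
The right-hand side sums to zero over a period. Hence $\sum_i(y_i-z_i)^+$ is non-increasing, and by symmetry so is $\sum_i(z_i-y_i)^+$.

In view of \eqref{eq:data}, the constant solutions $z=1$ and $z=1/\nu$ give the bounds on $y_i$. The shifted solution $z_i=y_{i+1}$ shows that $\sum_i\abs{\Dlp y_i}$ is non-increasing. Since $\abs{\Dlp\rho_i}=\rho_i\rho_{i+1}\abs{\Dlp y_i}$, we get
\begin{equation*}
\sum_i\abs{\Dlp\rho_i(t)}\le\sum_i\abs{\Dlp y_i(t)}\le\sum_i\abs{\Dlp y_i(0)}\le\nu^{-2}\abs{\rho_0}_{BV}.\qedhere
\end{equation*}
\end{proof}

\subsection{Entropy estimates}
For a Lipschitz function $g$ on $[0,1]$ write $g_i=g(\rho_i)$. Let $\ip{g}(t,x)$ be continuous in $x$ and affine on each $I_i(t)$, with
\begin{equation*}
\ip{g}(t,x_i(t))=Ag_i(t).
\end{equation*}
In particular, $\ip{v}(t,x_i)=\dot x_i$.

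An \emph{entropy pair} $(\eta,q)$ consists of a convex $\eta\in C^2([0,1])$ and a Lipschitz function $q$ with $q'(\rho)=\eta'(\rho)(\rho v(\rho))'$ almost everywhere. Given such a pair, we set
\begin{equation*}
Q=\eta v-q,\qquad q_\ell=\eta(\rho_\ell)\ip{v}-\ip{Q}.
\end{equation*}

\begin{lemma}\label{lem:entropy}
For every entropy pair and every smooth $\test(t,x)\ge0$ that is $P$-periodic in $x$,
\begin{equation}\label{eq:exact}
\frac{d}{dt}\int\eta(\rho_\ell)\test\,dx\le\int\big(\eta(\rho_\ell)\test_t+q_\ell\test_x\big)\,dx.
\end{equation}
For $(\eta,q)=(\rho,\rho v)$ we have $q_\ell=\rho_\ell\ip{v}$, and equality holds for $\test$ of any sign.
\end{lemma}

\begin{proof}
Let $h(r)=\eta(r)-r\eta'(r)$. Then $h'=-r\eta''\le0$, and $Q'=hv'$ almost everywhere. Since both $h$ and $v$ are non-increasing,
\begin{equation*}
(Q_m-h_iv_m)-(Q_i-h_iv_i)=\int_{\rho_i}^{\rho_m}\big(h(r)-h(\rho_i)\big)v'(r)\,dr\ge0
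\end{equation*}
for all $m$. Thus \eqref{eq:min} applies to the sequence $m\mapsto Q_m-h_iv_m$, and with \eqref{eq:y} it yields
\begin{equation}\label{eq:cell}
\frac{d}{dt}\big(\eta_i\,\Dlp x_i\big)=\ell\frac{d}{dt}\big(y_i\,\eta(1/y_i)\big)=h_i\,\Dlp Av_i\le\Dlp AQ_i.
\end{equation}
After division by $\Dlp x_i$, this reads
\begin{equation*}
\dot\eta_i+\eta_i\ip{v}_x\le\ip{Q}_x\quad\text{in the interior of $I_i$}.
\end{equation*}
The endpoints of $I_i$ move with speed $\ip{v}$, so Leibniz' rule gives
\begin{align*}
\frac{d}{dt}\int_{I_i}\eta_i\test\,dx
&=\int_{I_i}\big((\eta_i\test)_t+(\eta_i\ip{v}\test)_x\big)\,dx\\
&\le\int_{I_i}\big(\eta_i\test_t+\eta_i\ip{v}\test_x+\ip{Q}_x\test\big)\,dx.
\end{align*}
Sum over $i$ and integrate the last term by parts. No boundary terms appear, because $\ip{Q}$ is continuous and periodic, and we obtain \eqref{eq:exact}. For $(\eta,q)=(\rho,\rho v)$ we have $h=Q=0$, and every step is an equality.
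\end{proof}

The next lemma compares $\ip{g}$ with $g(\rho_\ell)$. Put $\mu=\kappa+\sum_{j=0}^Njc_j$.

\begin{lemma}\label{lem:interp}
For every Lipschitz function $g$ and all $t\ge0$,
\begin{equation*}
\norm{\ip{g}(t)-g(\rho_\ell(t))}_{L^1}\le\frac{(1+2\mu)\,\ell}{\nu^3}\norm{g'}_\infty\abs{\rho_0}_{BV}.
\end{equation*}
\end{lemma}

\begin{proof}
As the weights sum to one,
\begin{equation*}
d_i:=Ag_i-g_i=\sum_{j=0}^Nc_j(g_{i+j}-g_i)+\kappa(g_i-g_{i-1}),
\end{equation*}
and so $\sum_i\abs{d_i}\le\mu\sum_i\abs{\Dlp g_i}$. On $I_i$ the function $\ip{g}-g_i$ is affine, with end values $d_i$ and $d_{i+1}+\Dlp g_i$. Hence the norm in question is at most $(1+2\mu)\max_i\abs{I_i}\sum_i\abs{\Dlp g_i}$. Lemma~\ref{lem:bounds} bounds $\abs{I_i}$ by $\ell/\nu$ and the sum by $\nu^{-2}\norm{g'}_\infty\abs{\rho_0}_{BV}$.
\end{proof}

\begin{corollary}\label{cor:compact}
Every sequence $\ell\to0$ has a subsequence along which $\rho_\ell$ converges in $C([0,T];L^1)$ for all $T>0$. The limit $\rho$ satisfies $\rho(0)=\rho_0$, $\nu\le\rho\le1$, and $\abs{\rho(t)}_{BV}\le\nu^{-2}\abs{\rho_0}_{BV}$.
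\end{corollary}

\begin{proof}
The absolute values of the coefficients of $A$ add up to $1+2\kappa$. Therefore $\abs{\ip{v}}\le1+2\kappa$ and $\abs{\ip{v}}_{BV}\le(1+2\kappa)\norm{v'}_\infty\abs{\rho_\ell}_{BV}$. For smooth periodic $\test=\test(x)$ with $\abs{\test}\le1$, the equality in Lemma~\ref{lem:entropy} gives
\begin{equation*}
\Big|\frac{d}{dt}\int\rho_\ell\test\,dx\Big|
\le\abs{\rho_\ell\ip{v}}_{BV}
\le(1+2\kappa)(1+\norm{v'}_\infty)\,\nu^{-2}\abs{\rho_0}_{BV}=:C.
\end{equation*}
Integrating in time and taking the supremum over $\test$, we find $\norm{\rho_\ell(t)-\rho_\ell(s)}_{L^1}\le C\abs{t-s}$. By Lemma~\ref{lem:bounds}, all $\rho_\ell(t)$ lie in the set
\begin{equation*}
\big\{u:\ \nu\le u\le1,\ \abs{u}_{BV}\le\nu^{-2}\abs{\rho_0}_{BV}\big\},
\end{equation*}
which is compact in $L^1$ by Helly's theorem. The Arzel\`a--Ascoli theorem provides the subsequence, and $\rho(0)=\rho_0$ by \eqref{eq:data}.
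\end{proof}

\section{The limit}\label{sec:limit}

A $P$-periodic function $\rho\in C([0,\infty);L^1)$ with values in $[0,1]$ and $\rho(0)=\rho_0$ is an \emph{entropy solution} of \eqref{eq:LWR} if
\begin{equation}\label{eq:kruzkov}
\int_0^\infty\!\!\int\big(\eta(\rho)\test_t+q(\rho)\test_x\big)\,dx\,dt+\int\eta(\rho_0)\test(0,x)\,dx\ge0
\end{equation}
for all entropy pairs and all smooth $\test\ge0$ that are $P$-periodic in $x$ and vanish for large $t$. This is the usual notion. The choices $\eta=\pm\rho$ give the weak formulation, approximation extends \eqref{eq:kruzkov} to non-smooth convex entropies such as $\abs{\rho-k}$, and a test function with compact support is covered by summing its translates by multiples of $P$. Kru\v{z}kov's theorem \cite{Kruzkov} states that there is at most one entropy solution with given initial data; see \cite[Ch.~6]{Bressan} for a flux that is only Lipschitz continuous.

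\begin{theorem}[Holden and Risebro \cite{HR24}]\label{thm:main}
Let $v$, $c_j$, $\kappa$, and $\rho_0$ be as in Section~\ref{sec:model}, and define $\rho_\ell$ by \eqref{eq:init}, \eqref{eq:x}, and \eqref{eq:rho}. Then, for every $T>0$,
\begin{equation*}
\rho_\ell\to\rho\quad\text{in $C([0,T];L^1([0,P]))$ as $\ell\to0$},
\end{equation*}
where $\rho\in C([0,T];L^1([0,P]))\cap L^\infty([0,T];BV([0,P]))$ is the unique entropy solution of
\begin{equation*}
\rho_t+(\rho v(\rho))_x=0,\qquad\rho|_{t=0}=\rho_0.
\end{equation*}
\end{theorem}

\begin{proof}
Take a subsequence and a limit $\rho$ as in Corollary~\ref{cor:compact}, and let $\eta$, $q$, and $\test$ be as in \eqref{eq:kruzkov}. Integration of \eqref{eq:exact} in time gives
\begin{equation}\label{eq:last}
\int_0^\infty\!\!\int\big(\eta(\rho_\ell)\test_t+q_\ell\test_x\big)\,dx\,dt+\int\eta(\rho_\ell(0,x))\test(0,x)\,dx\ge0.
\end{equation}
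Since $q=\eta v-Q$, Lemma~\ref{lem:interp} shows that
\begin{equation*}
q_\ell-q(\rho_\ell)=\eta(\rho_\ell)\big(\ip{v}-v(\rho_\ell)\big)-\big(\ip{Q}-Q(\rho_\ell)\big)\to0
\end{equation*}
in $L^1$, uniformly in $t$. As $\eta$ and $q$ are Lipschitz continuous, \eqref{eq:last} becomes \eqref{eq:kruzkov} in the limit. Every subsequential limit is thus the unique entropy solution, and so the whole family converges.
\end{proof}

\begin{remark}
The number $N$ and the weights enter the constants only through $\mu$ in Lemma~\ref{lem:interp}. For fixed $\kappa$, the theorem and its proof therefore remain valid when $N$ and the $c_j$ vary with $\ell$, subject to \eqref{eq:weights} and $\ell\sum_jjc_j\to0$. In particular, $N$ may tend to infinity as long as $N\ell\to0$.
\end{remark}

\end{document}
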